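\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\qq{{\mathbb Q}}
\def\cc{{\mathbb C}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\si{\sigma}
\def\la{\lambda}
\def\noi{\noindent}

\title{Trapezoidal reptiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M. Laczkovich proved that a convex polygon which is a reptile must be a triangle
or a trapezoid. We show that, apart from parallelograms, exactly three trapezoids
with incommensurable sides are reptiles. We also determine all reptile trapezoids
with commensurable sides whose angles satisfy none of four linear equations, and
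we construct a further infinite family of reptiles in the excluded case.
\end{abstract}

\insert\footins{\footnotesize{MSC code: 52C20, 52A10}}
\insert\footins{\footnotesize{Key words: tilings, reptiles, trapezoids, tiling groups}}

\section{Introduction and main results}

We say that a polygon is a {\it $k$-reptile} if it has a dissection into $k$
mutually congruent pieces, each similar to the whole, and that it is a
{\it reptile} if this happens for at least one $k\ge 2$. The question of which
polygons are reptiles goes back to C. D. Langford \cite{L}. All triangles and
parallelograms are. M. Laczkovich \cite{La} proved that the only cyclic
quadrilaterals that can be reptiles are trapezoids. Together with earlier work of
U. Betke and I. Osburg \cite{O}, this shows that a convex reptile is a triangle or
a trapezoid. He left open which trapezoids occur.

Throughout, $T$ is a trapezoid which is not a parallelogram. Its bases are $a<b$,
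its legs are $c\ge d$, and we put
$$e=b-a,\qquad s=a+b.$$
The angle between $b$ and $c$ is $\al$, and the angle between $b$ and $d$ is
$\be$. The strongest earlier results we know of are due to J. Heo
\cite[Theorems 3.1, 3.6, 3.7]{H}. We shall use all three.
\begin{enumerate}[(H1)]
\item If $T$ is a reptile, then $a,b\in \qq c+\qq d$.
\item If $T$ is a reptile, $\be=\pi/2$ and $\al\in\pi\qq$, then either
$\al=\pi/4$ and $a=d$, or $\al=\pi/3$ and
$a/c\in\{1,\frac12,\frac14,\frac16,\frac18\}$.
\item If $\be=\pi/2$, $\al=\pi/3$ and $a/c=\frac18$, then $T$ is a $25$-reptile.
\end{enumerate}
The conditions of \cite{H} leave uncountably many shapes undecided. Our first
theorem decides all but countably many. The sides of $T$ are {\it commensurable}
if all their ratios are rational, and {\it incommensurable} otherwise.

\begin{theorem}\label{t1}
A trapezoid $T$ with incommensurable sides is a reptile if and only if
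$(a,b,c,d)$ is proportional to
$$(1,2,\sqrt2,1),\qquad (1,2,2,\sqrt3)\qquad\text{or}\qquad(1,5,8,4\sqrt3).$$
\end{theorem}

The first two are $4$-reptiles found by Langford, and the third is the trapezoid
of (H3). In particular, the cases $a/c=1,\frac14,\frac16$ of (H2) do not occur.

We call $T$ {\it exceptional} if one of the equations
\begin{equation}\label{exc}
2\al+\be=\pi,\qquad \al+2\be=\pi,\qquad \be=\pi/2,\qquad \al+3\be=2\pi
\end{equation}
holds. The first two say that $d=e$ and $c=e$, respectively.

\begin{theorem}\label{t2}
Suppose that $a=1$, $b=3$, one leg of $T$ is an integer congruent to $2$ modulo
$4$, and the other leg is a rational number whose numerator (in lowest terms) is
not divisible by $4$. Then $T$ is a reptile. Conversely, if $T$ is a reptile and
is not exceptional, then it is similar to one of these trapezoids.
\end{theorem}

The converse does not extend to the exceptional trapezoids.

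\begin{theorem}\label{t3}
Let $0<v<2$ be a rational number whose numerator is not divisible by $3$. Then the
trapezoid with bases $1,2$ and legs $1,v$ is a reptile.
\end{theorem}

For example, $(1,3,6,5)$ and $(2,4,2,1)$ are reptiles. Their angles are not
rational multiples of $\pi$, contrary to a conjecture in \cite{H}. Combining our
theorems with that of Laczkovich we get the following.

\begin{cor}
Up to similarity, a convex reptile polygon is a triangle, a parallelogram, one of
the three trapezoids of Theorem \ref{t1}, one of the trapezoids of Theorem
\ref{t2}, or an exceptional trapezoid with integer sides. In particular, there are
only countably many besides the triangles and parallelograms.
\end{cor}

The classification is therefore not quite complete: we do not determine which
exceptional trapezoids with integer sides are reptiles.

The paper is organized as follows. Section 2 contains the constructions. In
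Section 3 we prove the converse part of Theorem \ref{t2} for a special kind of
tilings, which we call graded. We use boundary words, in the manner of Conway and
Lagarias \cite{CL} and Thurston \cite{T}, and evaluate them in triangle groups. In
Section 4 we show, by a Gauss--Bonnet argument, that all tilings are graded unless
$T$ is exceptional or $\al,\be\in\pi\qq$. The last two sections deal with the
remaining trapezoids with incommensurable sides. There we combine boundary words
with the barriers of \cite{La} and with the row by row extension used in \cite{H}.

We end the introduction by fixing some terminology. Put $\al'=\pi-\al$,
$\be'=\pi-\be$ and $\ga=\pi-\al-\be$. Then $\al$ is the smallest and $\al'$ the
largest angle of $T$, and $\al,\be,\ga$ are the angles opposite to the sides
$d,c,e$ of a triangle.

If $T$ is a $k$-reptile, then $nT$ can be tiled with copies of $T$ whenever $n$ is
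a power of $k$. We always take $n\ge3$, and place $nT$ in the upper halfplane with
its long base on the positive $x$-axis and its angle $\al$ at the origin.
Horizontal lines cut $nT$ into $n$ {\it strips} of the same height as $T$,
numbered $j=0,\ldots,n-1$ from below. The long base of the $j$th strip is $nb-je$.
A tile is {\it horizontal} if its bases are.

The vertices of the tiles cut the sides of the tiles into {\it edges}. The angles
at a vertex are {\it corners} of tiles and possibly one straight angle. A segment
is {\it packed} with some sides of tiles if it is their union, and these tiles lie
on the same side of it. Suppose that elements of a group are attached to the
directed edges, inverse elements to opposite directions, and that the product
around each tile is $1$. Then the product along every closed path of edges is $1$,
because $nT$ is simply connected.

\section{Two families of reptiles}

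In this section $u,v$ are the legs of $T$ in either order. Two copies of $T$
joined along the leg $u$ form a parallelogram with sides $s$ and $v$, which we
call a {\it $v$-brick}. Reflecting it in an angle bisector interchanges the
directions of its sides. We define $u$-bricks similarly. We use oblique
coordinates given by the unit vectors along the long base and the leg $u$.

\begin{lemma}\label{constr}
Let $a,b$ be integers. Let $q\mid N$ be positive integers with $qv\in s\zz$ and
$Ne\in s\zz$, and let $x_0=0,x_1,\ldots,x_{N-1}$ be nonnegative numbers such that
\begin{enumerate}[{\rm (i)}]
\item the region $R$ formed by the parallelograms $[0,x_j]\times[ju,(j+1)u]$ can
be tiled with copies of $T$;
\item $x_j+je\in s\zz+v\zz$, and its residue modulo $s$ depends only on
$\lfloor j/q\rfloor$.
\end{enumerate}
Then $T$ is a reptile.
\end{lemma}

\begin{proof}
Extend $x_j$ periodically, and let $n=1+ksN$ with $k$ large. Cut the $j$th strip
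of $nT$ into a parallelogram with sides $x_j,u$, a copy of $T$, and a
parallelogram with sides $y_j,v$, where $y_j=(n-1)b-je-x_j\ge qv$. The
parallelograms of the first kind form translates of $R$. In the top strip
$y_{n-1}=(n-1)a\in s\zz$, so we can use $v$-bricks there. The other strips fall
into blocks of $q$, and in each block $y_j\equiv rv\pmod s$ with the same integer
$0\le r<q$. Thus the part of the block still to be tiled consists of a
parallelogram with sides $rv,qv$, and $q$ parallelograms with sides $y_j-rv,v$.
All of them can be tiled with $v$-bricks.
\end{proof}

In both applications $q$ is the order of $v$ in $\rr/s\zz$.

\begin{proof}[Proof of the first statement of Theorem \ref{t2}]
Here $s=4$, $e=2$, $u\equiv2\pmod4$, and $q$ is even, so that $2\in4\zz+v\zz$. Let
$N=2q$ and $x_j=u\min(j,2q-1-j)$. Then $x_j+2j$ is congruent modulo $4$ to $0$ for
$j<q$, and to $2$ for $j\ge q$. The region $R$ consists of columns of width $u$
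whose heights are even multiples of $u$, hence multiples of $4$. They can be tiled
with $u$-bricks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Now $s=3$, $e=u=1$ and $3\mid q$, so that $1\in3\zz+v\zz$. Let $N=3q$ and
$x_j=2j+\lfloor j/q\rfloor$. Condition (ii) is clear.

The vertices of $T$ are $(0,0),(2,0),(1,1),(0,1)$, and the maps
$(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(-x,-y)$ are isometries. Call three unit
cells a {\it ribbon} if the second and the third are each the right or upper
neighbour of the preceding one. The diagonal of slope $-1$ of the middle cell cuts
a ribbon into two copies of $T$. So it is enough to tile $R$ with ribbons, which
we do by the abacus method \cite[Section 2.7]{JK}.

Encode a nondecreasing sequence of nonnegative integers $x_j$ by the set
$\{x_j+j\}$. Replacing an element $m\ge3$ of this set by $m-3$, when $m-3$ is not
in the set, removes a ribbon from the region. (The four shapes correspond to the
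presence or absence of $m-1$ and $m-2$.) Our set has $q$ elements in each residue
class modulo $3$. Hence such steps lead to $\{0,\ldots,3q-1\}$, which encodes the
empty region.
\end{proof}

\section{Graded tilings}

Let $l_i=d$ for even $i$ and $l_i=c$ for odd $i$. Let $w_0=(1,0)$, and for
$i\in\zz$ let $w_{i+1}$ arise from $w_i$ by a clockwise rotation through $\be$ if
$i$ is even, and through $\al$ if $i$ is odd. Then
$ew_i=l_{i-1}w_{i-1}+l_iw_{i+1}$.

A tiling of $nT$ is {\it graded} if its edges can be given integer {\it levels} as
follows. An edge of level $i$ is parallel to $w_i$. For each tile there is an $i$,
the level of the tile, such that all edges on its bases have level $i$, and the
edges on its legs $l_{i-1}$ and $l_i$ have levels $i-1$ and $i+1$, respectively.
The edges on the bases of $nT$ have level $0$, and those on its legs $nc$ and $nd$
have levels $-1$ and $1$.

\begin{theorem}\label{tgr}
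If $nT$ has a graded tiling for infinitely many $n$, then $T$ is similar to one of
the trapezoids of Theorem \ref{t2}.
\end{theorem}

We assume the hypothesis of the theorem throughout this section. The inequality
$c\ge d$ will not be used, so the two legs play symmetric roles. Suppose that
$\rho_i$ $(i\in\zz)$ are homomorphisms, not necessarily continuous, from $\rr$
into a group, such that
\begin{equation}\tag{$R_i$}
\rho_i(b)=\rho_{i-1}(l_{i-1})\rho_i(a)\rho_{i+1}(l_i)
=\rho_{i+1}(l_i)\rho_i(a)\rho_{i-1}(l_{i-1})
\end{equation}
for every $i$. Attach $\rho_i(t)$ to each directed edge $tw_i$ of level $i$. The
product around each tile is $1$, and therefore
\begin{equation}\label{big}
\rho_0(nb)=\rho_{-1}(nc)\rho_0(na)\rho_1(nd).
\end{equation}
If $\rho_i(s)$ commutes with $\rho_{i-1}(l_{i-1})$ or with $\rho_{i+1}(l_i)$, then
the two expressions for $\rho_i(b)$ in $(R_i)$ imply each other.

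\begin{lemma}\label{div}
We have $e\in s\zz+c\zz$ and $e\in s\zz+d\zz$.
\end{lemma}

\begin{proof}
Suppose, say, that $e\notin s\zz+d\zz$. We work in the group of orientation
preserving isometries of the hyperbolic plane, where every element lies on a
one-parameter subgroup. Let $\rho_0$ be a homomorphism into the rotations about a
point, with $\rho_0(s)=\rho_0(d)=1\ne\rho_0(e)$. We choose $\rho_{-1}$ as follows,
writing $g=\rho_0(-a)\rho_{-1}(-c)\rho_0(b)$.

If $c\in s\zz+d\zz$, then $\rho_0(c)=1$. Let $\rho_{-1}$ be a one-parameter group
of hyperbolic translations, so slow that $g$, being close to $\rho_0(e)$, is a
rotation.

If $c\notin s\zz+d\zz$, let $\rho_{-1}$ be a homomorphism into the rotations about
another point, with $\rho_{-1}(s)=\rho_{-1}(d)=1\ne\rho_{-1}(c)$. Then $g$ is
conjugate to $\rho_{-1}(-c)\rho_0(e)$. We take the two centres so far apart that
this is a hyperbolic translation.

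In both cases let $\rho_1,\rho_{-2}$ be one-parameter groups with
$$\rho_1(d)=g,\qquad \rho_{-2}(d)=\rho_{-1}(b)\rho_0(-c)\rho_{-1}(-a);$$
in the first case we take $\rho_{-2}(t)=\rho_{-1}(et/d)$. Since $\rho_0(s)=1$ and
$\rho_{-1}(s)$ commutes with $\rho_0(c)$, the relations $(R_0)$ and $(R_{-1})$
hold. As $\rho_0(d)=1$, we can solve $(R_1),(R_2),\ldots$ successively for
$\rho_2,\rho_3,\ldots$ in the form $t\mapsto\rho_1(\la t)$. Likewise
$\rho_{-1}(d)$ lies in the image of $\rho_{-2}$, so we can solve
$(R_{-2}),(R_{-3}),\ldots$ in the form $t\mapsto\rho_{-2}(\la t)$. Now exactly one
of the four factors in \eqref{big} leaves every compact set as $n\to\infty$, while
the others stay bounded. This is impossible.
\end{proof}

Let $\|x\|$ denote the distance from $x$ to the nearest integer.

\begin{lemma}\label{area}
Let $\psi\colon\rr\to\rr/\zz$ be a homomorphism with $\psi(s)=0$ that vanishes at
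none of $c,d,e$. Then $\|\psi(c)\|+\|\psi(d)\|+\|\psi(e)\|>1$.
\end{lemma}

\begin{proof}
Otherwise there is a Euclidean or hyperbolic triangle $P_{-1}QP_0$ with angles
$\pi\|\psi(c)\|$, $\pi\|\psi(d)\|$, $\pi\|\psi(e)\|$, in this order. Let
$r_1,r_2,r_3$ be the reflections in the lines $\ell=P_0P_{-1}$, $P_{-1}Q$ and
$QP_0$. We construct points $P_i\in\ell$ and signs $\ep_i$ such that $(R_i)$ holds
when $\rho_i(t)$ is the rotation about $P_i$ through $2\pi\ep_i\psi(t)$.

Choose $\ep_0,\ep_{-1}$ so that $r_3r_1=\rho_0(-e)=\rho_0(2a)$ and
$r_1r_2=\rho_{-1}(c)$. Then $r_3=\rho_0(a)r_1\rho_0(-a)$, and hence
$P_1=\rho_0(-a)Q$ lies on $\ell$. Choose $\ep_1$ so that
$r_2r_3=\rho_0(a)\rho_1(d)\rho_0(-a)$. The identity $(r_1r_2)(r_2r_3)(r_3r_1)=1$
gives $(R_0)$.

Let $J_i$ be the half-turn about the midpoint of $P_iP_{i+1}$ if
$\ep_i=\ep_{i+1}$, and the reflection in its perpendicular bisector otherwise. It
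preserves $\ell$, and conjugation by it interchanges $\rho_i$ and $\rho_{i+1}$. We
define the remaining $\rho_i$ recursively, in both directions, by
$\rho_{i+2}=J_i\rho_{i-1}J_i$. Conjugation by $J_i$ turns $(R_i)$ into
$(R_{i+1})$, so all the relations hold. Also, $\ep_i\ep_{i+1}$ depends only on the
parity of $i$.

Consider a graded tiling of $nT$. For a vertex $Z$, let $g(Z)$ be the product
along a path from the origin to $Z$. To an edge $ZZ'$ of level $i$ we assign the
point $g(Z)P_i=g(Z')P_i$. All edges on one side of a tile, or of $nT$, get the
same point. Joining the points of consecutive sides we obtain the {\it dual}
quadrilateral. A corner at $Z$ contributes to the dual a directed segment of the
line $g(Z)\ell$. With all tiles oriented counterclockwise, the segments belonging
to $Z$ cancel, except at a vertex of $nT$, where they add up to the corresponding
side of the dual of $nT$. So the signed area of the dual of $nT$ is the sum of the
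signed areas of the duals of the tiles.

The dual of a translate of $T$ of level $0$ is, up to an orientation preserving
isometry,
$$\bigl(P_0,\ \rho_0(b)P_1,\ \rho_{-1}(c)P_0,\ P_{-1}\bigr)
=r_1\bigl(P_0,\ Q,\ r_2P_0,\ P_{-1}\bigr).$$
This is a kite made of two copies of our triangle, so its signed area $K$ is not
zero. Replacing $T$ by $-T$ changes each $\rho_i(t)$ into
$\rho_i(-t)=r_1\rho_i(t)r_1$, and thus reflects the dual. Consequently every tile
of level $0$, oriented so that its long base is traversed in the direction $w_0$,
has a dual of area $K$. Applying the maps $J_i$ we find that a tile of level $i$,
with long base traversed in the direction $w_i$, has a dual of area $\ep_0\ep_iK$.

We compare this with an invariant of Hadwiger--Glur type \cite{HG}. Give the
weight $\ep_it$ to a directed edge $tw_i$ of level $i$. The boundary of the tile
just considered has weight $\ep_iH$, where
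$H=e-\ep_0\ep_{-1}c-\ep_0\ep_1d$. By the triangle inequality, $H\ne0$. So for
every tile, in either orientation, the area of the dual is $\ep_0K/H$ times the
weight of the boundary. The boundary of $nT$ has weight $n\ep_0H$, and hence its
dual has area $nK$. But the sides of this quadrilateral are congruent to $P_0P_1$
and $P_0P_{-1}$, so its area is bounded independently of $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tgr}]
Since $0<e<s$, Lemma \ref{div} shows that $c/s$, $d/s$, $e/s$ are all rational or
all irrational. In the latter case take a $\qq$-linear function $f$ with
$f(s)=0\ne f(e)$. Then $f(c),f(d)\ne0$, and a small multiple of $f$, taken modulo
$1$, contradicts Lemma \ref{area}.

Thus $c,d,e$ have finite orders $p,q,m$ in $\rr/s\zz$, and $m\ge2$ divides $p$ and
$q$. Lemma \ref{area} applies to $\psi_k(t)=kt/s$ whenever $m\nmid k$.

Suppose $m\ge3$. The sum $S(N)=\sum_{j=0}^{N-1}\|j/N\|$ lies between $N/4-1/(4N)$
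and $N/4$. If $t$ has order $N=mr$, then the mean of $\|\psi_k(t)\|$ over the $k$
not divisible by $m$ is
$$\frac{S(N)-S(r)}{N-r}\le\frac14+\frac1{4r^2(m-1)}.$$
The right side is at most $1/3$ unless $N=3$, when the mean equals $1/3$. So some
$\psi_k$ contradicts Lemma \ref{area}.

Hence $m=2$, that is, $b=3a$, and $p,q$ are even. If $p,q>2$, then the mean of
$\cos2\pi\psi_k(c)+\cos2\pi\psi_k(d)$ over odd $k$ is zero. For some odd $k$ this
sum is nonnegative, which means that $\|\psi_k(c)\|+\|\psi_k(d)\|\le1/2$. This
again contradicts Lemma \ref{area}. So one leg has order $2$ and the other has
even order. For $s=4$ these are the conditions of Theorem \ref{t2}.
\end{proof}

\section{Reduction to graded tilings}

In this section we assume that $\al/\pi$ and $\be/\pi$ are not both rational. Then
the integer pairs $(i,j)$ with $i\al+j\be\in\pi\zz$ lie on a line.

\begin{theorem}\label{tred}
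If $T$ is not exceptional, then every tiling of $nT$ with copies of $T$ is graded.
\end{theorem}

If $\al=\be$, then the $w_i$ are pairwise nonparallel and every edge is parallel
to one of them, which defines the levels. So from now on let $\al<\be\ne\pi/2$.
Then the angles $\al,\al',\be,\be'$ are distinct.

Enclose $nT$ in a slightly larger trapezoid with parallel sides. The lines of the
sides of $nT$ cut the region between the two into eight quadrilaterals, the
{\it frame}. We call these and the tiles {\it cells}. A vertex or edge is
{\it inner} if it does not lie on the boundary of the larger trapezoid.

The corners $\al,\be'$ are said to be of type I, and $\al',\be$ of type II. The
types alternate around each cell. Traversing a cell counterclockwise, we give a
side the sign $+$ if it starts at a corner of type I, and the sign $-$ otherwise.
An inner edge is a {\it fault} if the two sides containing it have different
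signs. The edge between two neighbouring corners at a vertex is a fault exactly
when the corners have the same type. In particular, there are no faults between
cells of the frame.

By a {\it pair} we mean $\{\al,\al'\}$ or $\{\be,\be'\}$. An inner vertex is
{\it standard} if no fault ends at it, and a line divides its angles into two
groups, each of which is a pair or a straight angle.

\begin{lemma}\label{std}
If all inner vertices are standard, then the tiling is graded.
\end{lemma}

\begin{proof}
When we turn counterclockwise about a vertex from one edge to the next, let the
level change by $-1$ across $\al$ or $\be$, by $+1$ across $\al'$ or $\be'$, and
by $0$ across a straight angle. The changes add up to zero around each cell and
each inner vertex. So they define levels, normalized to be $0$ on the long base of
$nT$. Each edge has a well defined sign, which is $+$ on this base. Sign and
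parity both change across every corner, so the sign is $+$ exactly at the even
levels. Thus the turns through $\al,\be'$ start from even levels, and those
through $\al',\be$ from odd levels. Comparing with the definitions of $w_i$ and
$l_i$, we see that the edges of level $i$ are parallel to $w_i$, and that the
sides of each tile have the required levels. The levels on the sides of $nT$ are
read off from the frame.
\end{proof}

Call a vertex {\it balanced} if it has as many corners $\al$ as $\al'$, and as
many $\be$ as $\be'$. The angles at a balanced inner vertex are two pairs, or a
pair and a straight angle, in some order.

\begin{lemma}\label{count}
If $T$ is not exceptional and some inner vertex is not balanced, then one of the
following holds:
\begin{equation}\label{six}
\al=\tfrac\pi3,\quad \be=\tfrac\pi3,\quad \be=\tfrac{2\pi}3,\quad \be=2\al,\quad
2\be-\al=\pi,\quad 3\be-\al=\pi.
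\end{equation}
\end{lemma}

\begin{proof}
Let $\de=\min(\be,\be')$, so that $\al<\de<\pi/2$. At an inner vertex let $i$ be
the number of corners $\al$ minus the number of corners $\pi-\al$, define $j$
similarly for $\de$, and let $2-k$ be the number of obtuse or straight angles.
Then $i\al+j\de=k\pi$ and $k\ge-1$. The triples $(i,j,k)$ lie on a line through
the origin. Their sum is zero, since each cell is balanced, and so are the outer
vertices taken together. Hence nonzero triples occur in both directions.

If $k=0$ on this line, take a vertex with $i<0<j$. Then $j<|i|\le2$, and so
$\de=2\al$.

Otherwise some vertex has three obtuse corners $\pi-x,\pi-y,\pi-z$. Its other
corners add up to $x+y+z-\pi<\min(x,y,z)$. If there are none, then $3\al$,
$2\al+\de$, $\al+2\de$ or $3\de$ equals $\pi$. If there are $m\ge1$ of them, then
they equal $\al$ and $x=y=z=\de$. A vertex with $k>0$ then has $i=-km$, whence
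$km\le2-k$ and $m=1$; that is, $3\de=\pi+\al$.

Substituting $\de=\be$ and $\de=\pi-\be$ in these six equations, we get only
equations of \eqref{exc} and \eqref{six}.
\end{proof}

We call the straight angles {\it heavy}, together with the corners of type II if
$\be\ne\pi/3$, and the corners of type I if $\be=\pi/3$. The other corners are
{\it light}.

\begin{lemma}\label{heavy}
If $T$ is not exceptional, then the following hold at each inner vertex.
\begin{enumerate}[{\rm (i)}]
\item Consecutive angles with sum $\pi$ that include a heavy corner form a pair.
\item If three consecutive corners are heavy, light, heavy, then the middle one
forms a pair with one of the others.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are clear at a balanced vertex, so we may assume one of the
equations \eqref{six}.

Let $\be\ne\pi/3$. By \eqref{six} there is no relation $i\al+j\be\in\pi\zz$ with
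$i,j\ge1$, and $\pi/\be$ is not an integer. A corner $\al'$ can be completed to
$\pi$ only by $\al$. If $\be$ were completed to $\pi$ otherwise than by $\be'$,
we would have $i\al+j\be=\pi$ with $i\ge0$, $j\ge1$. This proves (i). For (ii) we
must exclude $(\al',\be',\al')$ and $(\be,\al,\be)$. The first leaves the angle
$2\al+\be-\pi<\al$, which must be zero, making $T$ exceptional. The second leaves
less than $2\be'$, so the vertex has at most one corner $\al'$ or $\be'$. It
therefore has more corners $\be$ than $\be'$, and so it cannot have more corners
$\al$ than $\al'$. Then it consists of $\al$, $\al'$ and corners $\be$, and
$\pi/\be$ is an integer, a contradiction.

Let $\be=\pi/3$. As $\al/\pi$ is irrational, angles with sum $\pi$ or $2\pi$
include as many $\al$ as $\al'$. This gives (i). It also shows that a vertex
containing $(\al,\be,\al)$ or $(\be',\al',\be')$ would have total angle at least
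$7\pi/3$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tred}]
The faults at an inner vertex $Z$ divide its angles into {\it sectors}. If there
is no fault at $Z$, all its angles form one sector. We claim that {\it if a sector
contains two heavy angles, then $Z$ is standard.}

Suppose $Z$ has a straight angle. By (i) its other angles form a pair, so the
straight angle is one of our two heavy angles. The edge inside the pair is not a
fault, and the two outer sides of the pair have the same sign. So the two
collinear edges at $Z$ are both faults or both not. They are not, since the
straight angle is not a sector by itself. Next suppose $Z$ has no straight angle.
The types alternate within a sector, so there are three consecutive corners as in
(ii). Two neighbours among them form a pair, and by (i) so do the remaining angles
at $Z$. Thus $Z$ has four corners of alternating types, and the claim follows.

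Now glue the cells together along those inner edges that are not faults, and let
$S$ be the component containing the frame. It is a compact surface with boundary,
whose vertices are the outer vertices and certain sectors. Let $h(Z)$ be the
number of heavy angles at the vertex $Z$ of $S$. A cell with $N$ vertices on its
boundary has $N-2$ heavy angles, so Euler's formula gives
$$\sum_{Z\notin\partial S}(2-h(Z))+\sum_{Z\in\partial S}(1-h(Z))=2\chi(S).$$
The outer vertices contribute $2$. By the claim, all other terms are nonnegative,
as a standard vertex has exactly two heavy angles. Hence $\chi(S)\ge1$, and $S$ is
a disc. Its only boundary is then the outer one, so there are no faults, and
$h(Z)=2$ at each inner vertex. By the claim and Lemma \ref{std}, the tiling is
graded.
\end{proof}

For the last equation of \eqref{exc} we have the following partial result.

\begin{lemma}\label{chord}
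If $\al+3\be=2\pi$ and $a\notin s\zz+c\zz+d\zz$, then every tiling of $nT$ with
copies of $T$ is graded.
\end{lemma}

\begin{proof}
Every relation $i\al+j\be\in\pi\zz$ has $j=3i$. So corners with sum $\pi$ form a
pair, each angle of $nT$ is a single corner, and an unbalanced inner vertex is
$(\al,\be,\be,\be)$ or $(\al',\be',\be',\be')$.

Walk along a packed segment and record the first corner of each side. It is
unchanged after a leg, and changes by $\al\leftrightarrow\be'$,
$\be\leftrightarrow\al'$ after a base. Hence long and short bases alternate. If
their total number is even, then the length of the segment is $0$ modulo
$s\zz+c\zz+d\zz$, and its last corner arises from its first by the permutation
$(\al\,\al')(\be\,\be')$. If the number is odd, then the length is congruent to
$\pm a$, and the permutation is $(\al\,\be)(\al'\,\be')$.

A {\it chord} is a minimal segment packed with sides of tiles on both of its
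sides. Any two neighbouring corners of tiles lie at the end of a chord. By our
assumption on $a$, the same permutation applies on the two sides of a chord. We
say that two corners are of the first kind if they form a pair, of the second kind
if they are $\{\al,\be'\}$ or $\{\al',\be\}$, and of the third kind otherwise.
Both permutations preserve the kinds, so each chord has a kind.

At a vertex with a straight angle only a chord of the first kind ends. At an
unbalanced vertex four chords of the third kind end. At a vertex with cyclic order
$(\al,\be,\al',\be')$ two chords of the second kind meet at the angle $\al+\be$,
and the other two are of the third kind. At every other vertex, the chords not of
the first kind, if there are any, are two collinear chords of the same kind.

So the chords of the second kind form simple closed polygons with turning angles
$0$ and $\pm\ga$. As $\ga=2\be-\pi\notin\pi\qq$, there are no such chords. Then
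the convex hull of the chords of the third kind has no extreme point, so there are
none of these either. Thus any two neighbouring corners form a pair, also in the
frame. The sign is constant along a packed segment, so there are no faults, and
Lemma \ref{std} applies.
\end{proof}

\section{Ruling out incommensurable sides: oblique legs}

Suppose first that $T$ has commensurable sides and $\al,\be\in\pi\qq$. Then
$\al,\be,\ga$ have rational cosines, so they belong to $\{\pi/3,\pi/2,2\pi/3\}$.
Hence they equal $\pi/3$, and $T$ is exceptional. Therefore Theorems \ref{tgr} and
\ref{tred} prove Theorem \ref{t2} for commensurable sides. The trapezoids of
Theorem \ref{t1} are exceptional, so it only remains to prove the ``only if'' part
of Theorem \ref{t1}.

{\it From now on $T$ is a reptile with incommensurable sides}, and we consider
tilings of $nT$. By (H1), $c/d$ is irrational and all sides lie in $\qq c+\qq d$.
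In this section we show that $\be=\pi/2$.

\begin{lemma}\label{cj}
If $\al,\be\in\pi\qq$ and $\be\ne\pi/2$, then $e\in\{c,d,2d\}$.
\end{lemma}

\begin{proof}
We use the following part of \cite[Theorem 7]{CJ}. Consider at most three distinct
rational multiples of $\pi$ in $(0,\pi/2)$ such that a nontrivial rational linear
combination of their cosines is rational, while no proper subset has this
property. Then they are $\{\pi/3\}$, $\{\pi/5,2\pi/5\}$,
$\{\phi,\pi/3-\phi,\pi/3+\phi\}$ with $0<\phi<\pi/6$, or one of finitely many other
triples. The value of the combination is zero only for the triples involving $\phi$.

Suppose $e\ne c,d$. Then $\sin\al,\sin\be,\sin\ga$ are distinct and linearly
dependent over $\qq$. If $\ga=\pi/2$, the quoted result gives $\al=\pi/6$ and
$e=2d$. Otherwise we apply it to $|\pi/2-\al|$, $|\pi/2-\be|$, $|\pi/2-\ga|$. If a
proper subset has the property in question, then the three cosines and $1$ span a
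space of dimension at most $2$, so every two of the angles have the property.
Thus the triple is $\{\pi/3,\pi/5,2\pi/5\}$ or $\{\phi,\pi/3-\phi,\pi/3+\phi\}$.
So, up to supplements, $\al,\be,\ga$ are $\pi/6,3\pi/10,\pi/10$ or
$\pi/2-\phi,\pi/6+\phi,\pi/6-\phi$. Since $\al+\be+\ga=\pi$, either these numbers
have sum $\pi$, or one of them is the sum of the other two. Neither is the case.
\end{proof}

Let $f$ be a $\qq$-linear function which is $0$ on one leg and $1$ on the other.
The {\it slope} of a positive $t\in\qq c+\qq d$ is $f(t)/t$. Two numbers have the
same slope exactly when they are commensurable. If a sum of numbers from a finite
set has the largest (or smallest) slope occurring in that set, then so does each
summand.

A nonhorizontal segment made of edges is a {\it slot} if horizontal edges start
from both of its endpoints towards the same side. On that side it is packed with
sides of tiles. Slots are special barriers in the sense of \cite{La}. We make two
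observations.

\smallskip
\noi (A) {\it Neither a slot nor the short base of $nT$ is packed with short bases
only.} Indeed, at an interior point of a packed segment a corner $\al'$ must be
next to a corner $\al$, which does not lie on a short base. So in such a packing
the corners $\al'$ are at the endpoints, and there are at most two sides. If a
slot has room for $\al'$ at one end, then its angle at the other end is at most
$\al$, where neither $\al'$ nor $\be'$ fits.

\smallskip
\noi (B) {\it If a slot is packed with legs, then the tiles are horizontal.}
Indeed, the two corners on a leg have sum $\pi$, as do the two angles of the slot.
So the corners fill these angles, and the straight angles along the slot,
completely.

\smallskip
Let $u,v$ be the legs in some order, with $v$ not perpendicular to the bases.
Continue each strip of $nT$ beyond the side $nv$ by infinitely many horizontal
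tiles. We call $u$ {\it rigid} if, in the extended tiling, every slot with length
in $u\zz$ is packed with legs $u$ only.

Suppose $u$ is rigid. By (B), each strip begins at the side $nu$ with a horizontal
tile. Its {\it row} is the maximal sequence of horizontal tiles starting with this
one in which consecutive tiles have a common leg. The $j$th row can be infinite
only if $nb-(j+\frac12)e\equiv s/2\pmod s$, which cannot hold for two consecutive
$j$. Let $k$ be the least number of tiles in a row, and fix a maximal {\it block}
of consecutive rows with $k$ tiles.

The horizontal distances from the side $nu$ to the ends of the last leg of such a
row are both $ks/2$ if $k$ is even, and are $(ks\pm e)/2$ if $k$ is odd. A row with
more tiles reaches beyond both ends, as $e<s$. If $k$ were even, the last legs of
the block would form a slot with length in $u\zz$, and by (B) the rows would
continue. So {\it $k$ is odd, and the rows of the block end in legs $v$.}

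\begin{lemma}\label{slot}
If $\be\ne\pi/2$ and $u$ is rigid, then there is a slot of length $v$ which is not
packed with a single leg $v$.
\end{lemma}

\begin{proof}
The last tiles of the rows of the block are translates of $T$. So the last leg of
the lowest of these rows is a slot. By (B) and the maximality of the row, it is
not packed with a leg.
\end{proof}

\begin{lemma}\label{eleg}
If $\be\ne\pi/2$, then $e\notin\{c,d,2d\}$.
\end{lemma}

\begin{proof}
Suppose $e$ is an integer multiple of the leg $w$. Let $w'$ be the other leg, and
let $f(w)=0$, $f(w')=1$. Then $f(a)=f(b)$. By (A), applied to the short base of
$nT$, the slope of $a$ is neither strictly the smallest nor strictly the largest
among the four sides. In particular, $f(a)\ge0$.

If $f(a)>0$, then $w$ alone has the smallest slope, so it is rigid. The slope of
$w'$ is at least that of $a$, which exceeds that of $b$. So the slot of length
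$w'$ given by Lemma \ref{slot} is packed with short bases only.

If $f(a)=0$, then $w'$ is rigid. The slot of length $w$ given by Lemma \ref{slot}
contains no leg, and no long base since $w\le e<b$. In both cases we contradict
(A).
\end{proof}

\begin{lemma}\label{irr}
Let $\al\notin\pi\qq$, and let $\be=\pi/2$ or $\al+3\be=2\pi$.
\begin{enumerate}[{\rm (i)}]
\item If $s$ is commensurable with a leg, then $a,b\in\qq s$.
\item Let the leg $u$ be incommensurable with $s$. Then every slot with length in
$u\zz$ is packed with legs $u$. If a slot of length $v$ is not packed with a single
leg, then $v\in s\zz$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under our assumptions, corners with sum $\pi$ are always two in number.
Consequently no angle of $T$ is the sum of two or more corners. Let a packing have
the corners $x,y$ at its ends, and let it contain $\nu$ more long bases than short
ones. Adding up its corners we get $\nu\ga=\pi-x-y$. Thus $\nu=1$ for the long
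base of $nT$, and $\nu=-1$ for its short base. Also $\nu=0$ for a slot, provided
each of its two angles is a single corner. This is so whenever these angles are
angles of $T$, as they are for the sides $nu$ and for all slots formed by last legs
of rows. No other slots are used in what follows, and in this lemma and its
applications the words ``slot'' and ``rigid'' refer to slots of this kind.

It follows that $(n-1)a$ and $(n-1)b$ are sums of numbers from $\{s,c,d\}$. The
two sums together make $(n-1)s$. So if $s$ has the largest or smallest slope in
this set, then $a$ and $b$ have the same slope as $s$. This proves (i).

Suppose that $s$ alone has the largest or smallest slope. Then the long base of
$nT$ is packed with bases only, and the corresponding tiles fill the lowest strip.
The long base of the next strip is also packed with bases only, again with
$\nu=1$. Hence $nb\equiv b\equiv nb-e\pmod s$, which is false. So the slope of $s$
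lies in the closed interval between those of $c$ and $d$. The packing of a slot
expresses its length as a sum of numbers from $\{s,c,d\}$, and (ii) follows.
\end{proof}

Now suppose $\be\ne\pi/2$. By Lemmas \ref{cj} and \ref{eleg}, $\al/\pi$ and
$\be/\pi$ are not both rational. By Theorems \ref{tgr} and \ref{tred}, $T$ is
exceptional, and by Lemma \ref{eleg} this means that $\al+3\be=2\pi$, with
$\al\notin\pi\qq$. Let $u$ be a leg incommensurable with $s$. Lemmas \ref{irr} and
\ref{slot} give $v\in s\zz$ and $a\in\qq s$. Since $0<a<s$, we have
$a\notin s\zz+u\zz=s\zz+c\zz+d\zz$. Then Lemma \ref{chord} and Theorem \ref{tgr}
show that the sides are commensurable, a contradiction. Therefore $\be=\pi/2$.

\section{Ruling out incommensurable sides: right trapezoids}

Let $\be=\pi/2$. By (H2), it remains to exclude the following three cases.
\begin{enumerate}[I.]
\item $\al\notin\pi\qq$ and $s\in\qq d$.
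\item $\al\notin\pi\qq$ and $s\notin\qq d$.
\item $\al=\pi/3$, $e=1$, $c=2$, $d=\sqrt3$ and $a\in\{2,\frac12,\frac13\}$.
\end{enumerate}
The next lemma is proved by a variant of the conjugate tilings of \cite{La2}.

\begin{lemma}\label{match}
Suppose that $a$, $b$ and one leg are rational, and let $u$ be the other leg. Then
no leg $u$ of a tile is parallel to a side of another kind. Hence each leg $u$
lies on the side $nu$ of $nT$, or is a common side of two tiles.
\end{lemma}

\begin{proof}
Identify the plane with $\cc$. Since $c^2=d^2+e^2$, both $c^2$ and $d^2$ are
rational. The vertices of $T$ lie in the imaginary quadratic field $F=\qq(id)$, and
$u\notin F$. The unit vectors along the rational sides of $T$ lie in $F$, and
those along $u$ lie in $uF$. The unit vectors in $F\cup uF$ form a group closed
under conjugation. Passing from tile to tile, we see that the side vectors of any
tile lie all in $F$ or all in $uF$.

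Each maximal segment made of edges is packed, so the lengths of the edges lie in
$\qq+\qq u$, and all vertices lie in $F\oplus uF$. The projection onto $F$ maps the
vertices on such a segment to collinear points. Therefore the signed areas of the
projected tiles add up to the area of $nT$, which is its own projection. A tile of
the first sort is projected onto a translate of itself, and one of the second sort
onto a point. So all tiles are of the first sort, and the lemma follows.
\end{proof}

If $\al\notin\pi\qq$, then a vertex with two corners $\al$, or with two corners
$\al'$, is an interior point and has exactly the corners $\al,\al,\al',\al'$. If
the two equal corners are neighbours, then the edge between them is continued by a
collinear edge between the other two. We use this in the first two cases.

\medskip
\noi{\bf Case I.} By Lemma \ref{irr}(i) we may assume that $a,b,d$ are rational,
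and apply Lemma \ref{match} with $u=c$. Two tiles with a common leg $c$ form a
rectangle or are mirror images in it. In the latter case the leg would be
continued at both ends by further common legs of mirror images, and so on forever.
So all tiles, except the $n$ horizontal ones along the side $nc$, are paired into
$s\times d$ rectangles. These tile a staircase with rows of height $d$ and lengths
$(n-1)b-je$, and their sides are parallel to the axes.

From the left end of each row, remove rectangles of the tiling of width $s$ and
height $d$ as long as possible. Neighbouring rows still have different lengths. So
the left end of a longest row is packed with sides of rectangles, and all these
sides have length $s$. Thus $d\in s\zz$. But then the length of every row is a
multiple of $s$, which contradicts $0<e<s$.

\medskip
\noi{\bf Case II.} By Lemma \ref{irr}(ii), $d$ is rigid, and we have a block of
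rows ending in legs $c$. These legs may lean either way. We call the end of such a
leg where the last tile has the corner $\al$ its {\it tip}, and the other end its
{\it heel}. Horizontal edges continue beyond each end, except possibly in two
situations: the end is a tip on the line between two rows of the block, or it is
the common heel of two legs.

Some leg has its tip on the upper or lower boundary of the block, or shares its tip
with another leg. By the remark above, the horizontal line also continues at a
common tip or heel. So this leg is a slot, and by (B) it is not packed with a leg.
Lemma \ref{irr} gives $c\in s\zz$ and $a,b\in\qq s$.

We apply Lemma \ref{match} with $u=d$. Apart from the $n$ tiles along the vertical
side of $nT$, the tiles are paired into {\it pieces}. A piece is a parallelogram
with sides $s,c$, or an isosceles trapezoid with bases $2a,2b$ and legs $c$. Let
$z_j$ be the unit vector of direction $j\al$. Each side of a piece is parallel to
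exactly one $z_j$. To an edge $tz_j$ we attach the Euclidean motion $\rho_j(t)$
defined as follows.

Let $\rho_0(t)$ be the rotation about the origin through $2\pi t/s$, so that
$\rho_0(s)=\rho_0(c)=1$. Let $\rho_1$ be a nontrivial one-parameter group of
translations, and let $\rho_{-1}$ be a one-parameter group with
\begin{equation}\label{iso}
\rho_0(2b)=\rho_1(c)\rho_0(2a)\rho_{-1}(c).
\end{equation}
For $j\ge2$ put $\rho_{\pm j}(t)=\rho_{\pm1}(\la_jt)$, where $\la_0=0$, $\la_1=1$
and $c(\la_{j-1}+\la_{j+1})=2e\la_j$ for $j\ge1$. The product around each piece is
$1$. For horizontal trapezoids this follows from \eqref{iso} and $\rho_0(s)=1$. For
the other pieces all factors lie in one abelian group, and we use the recursion.

Go from the lower to the upper end of the leg $d$ of a tile on the vertical side,
along its other three sides. The product is
$$\omega=\rho_0(-b)\rho_1(c)\rho_0(a)\qquad\text{or}\qquad
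\rho_0(-a)\rho_{-1}(-c)\rho_0(b),$$
and these are equal by \eqref{iso}. Attaching $\omega$ to these legs, we obtain
$$\rho_0(nb)\,\omega^n=\rho_1(nc)\rho_0(na).$$
Here $\omega$ is a rotation through $-2\pi e/s$. So the left side is bounded and
the right side is not, a contradiction for large $n$.

\medskip
\noi{\bf Case III.} Again $d$ is rigid, since the other sides are rational, and by
Lemma \ref{match} we have pieces as in Case II. Consider the last leg $L$ of a row
of the block. We say that $L$ {\it escapes} at its endpoint $Z$ if a piece beyond
$L$ has a side overlapping $L$ with $Z$ in its interior, or if $Z$ is the heel and
the mirror image in $L$ of the last tile of the row is a tile.

There is no escape at an end where the horizontal line continues. So escapes occur
only on the lines between two rows of the block, and there is at most one on each
such line. Indeed, if a tip and a heel lie on the line, then it continues at the
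heel. At a common tip the free angle $4\pi/3$ cannot hold two straight angles. At a
common heel the free angle $2\pi/3$ can hold neither a straight angle nor two
corners $2\pi/3$.

The block has more rows than such lines, so some $L$ does not escape. Then $L$ is
packed with sides of pieces, and not with a leg $c$, because the row is maximal.
As $2b>c$, these sides have lengths $2a$ and $2a+1$, and their sum is $2$. This is
impossible for $a=2$. For $a=\frac13$ they would be three sides of length $2a$.
This is impossible too, since such a side has the angle $2\pi/3$ at both ends.

Finally, let $a=\frac12$. The pieces are rhombi with side $2$, and trapezoids with
bases $1,3$ and legs $2$. Let $A_0,A_1,A_2$ be the standard basis of $\cc^3$, with
indices taken modulo $3$. Put $\si=A_0+A_1+A_2$ and
$\mu_k(p)=(p_{k+1}+p_{k+2})/2$. Since $\mu_k(\si)=1$ and $\mu_k(A_k)=0$, the formula
$$\rho_k(t)\,p=p+\bigl(\exp(i\pi t)-1\bigr)\mu_k(p)\,\si+\tfrac t2A_k$$
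defines a one-parameter group of affine maps. We attach $\rho_k(t)$ to an edge
$tz_k$, where now $z_k$ is the unit vector of direction $2\pi k/3$.

Write $\tau(A)$ for the translation by $A$. Then $\rho_k(2)=\tau(A_k)$, so the
product around a rhombus is $1$. For $j\ne k$, conjugation by $\rho_k(\pm1)$ turns
$\tau(A_j)$ into $\tau(A_j-\si)$. The side vectors of a trapezoid are
$\pm(3z_k,2z_j,-z_k,2z_m)$ with $\{k,j,m\}=\{0,1,2\}$. The product around it is
therefore the translation by $\pm(A_k+(A_j-\si)+A_m)=0$.

The two positions of a tile on the vertical side give the same element
$$\omega=\rho_0(-\tfrac32)\tau(-A_2)\rho_0(\tfrac12)
=\rho_0(-\tfrac12)\tau(A_1)\rho_0(\tfrac32),$$
since $\rho_0(1)\tau(A_1)\rho_0(1)=\tau(A_1-\si+A_0)=\tau(-A_2)$. Hence
$$\rho_0(\tfrac{3n}2)\,\omega^n=\tau(-nA_2)\rho_0(\tfrac n2).$$
Apply both sides to $0$, and evaluate $\mu_0$. The map $\rho_0(t)$ multiplies
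$\mu_0$ by $\exp(i\pi t)$, and $\tau(-A_2)$ decreases it by $1/2$. So $\omega$ acts
on the values of $\mu_0$ as a half-turn of $\cc$, and the left side gives a bounded
value. The right side gives $-n/2$. This is impossible for large $n$, and the
proofs of Theorems \ref{t1} and \ref{t2} are finished. \hfill$\square$

\end{document}
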